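\documentclass[a4paper,UKenglish,cleveref,thm-restate]{lipics-v2021}

\usepackage{mathtools}
\usepackage{tikz}

\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\crefname{question}{Question}{Questions}
\crefname{fact}{Fact}{Facts}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Wone}{\ensuremath{\mathsf{W}[1]}}

\title{Happy Edges Govern the Parameterized Complexity of Flipping Plane Spanning Trees}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Happy Edges Govern the Complexity of Flipping Plane Spanning Trees}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Computational geometry}
\keywords{plane spanning trees, flip distance, happy edges, parameterized complexity}

\hideLIPIcs
\nolinenumbers

\begin{document}
\maketitle

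\begin{abstract}
We consider the problem of computing the flip distance between two plane spanning trees on $n$ points in general position. A \emph{flip} exchanges one edge for another such that the result is again a plane spanning tree, and an edge is \emph{happy} if it belongs to both input trees. In convex position, the problem is known to be fixed-parameter tractable in the number $k$ of flips. Recent counterexamples show that shortest flip sequences may have to remove happy edges.

We settle the parameterized complexity in general position and show that it is determined by these removals. If at most $t$ happy edges may be removed, the problem can be solved in time $f(k)\,n^{t+O(1)}$. In particular, it is fixed-parameter tractable on all point sets when happy edges stay in place. Under the Exponential Time Hypothesis (ETH), the exponent is optimal up to a constant factor. Without a restriction on happy edges, the problem is \Wone-complete, already on point sets with four convex layers. Moreover, approximating the flip distance within $6/5-\varepsilon$ is \textsf{NP}-hard, and under ETH it is impossible even in fixed-parameter time. All results also hold for compatible flips.
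\end{abstract}

\section{Introduction}
\label{sec:introduction}

In a reconfiguration problem, we are given two configurations and wish to turn one into the other by few elementary steps. Finding a shortest such transformation is often \textsf{NP}-hard. It is then natural to ask for an algorithm that is efficient whenever the number $k$ of steps is small, that is, one with running time $f(k)\,n^{O(1)}$. A problem with such an algorithm is \emph{fixed-parameter tractable} (\textsf{FPT}).

Triangulations of planar point sets are the model case. Their flip distance is \textsf{NP}-hard to compute in general position~\cite{LP15,Pilz14} and even in convex position~\cite{Dorfer26}. Yet it is fixed-parameter tractable on all point sets~\cite{KSX17}, although shortest flip sequences may have to remove edges that are common to both triangulations.

\medskip
This paper deals with plane spanning trees. A \emph{flip} deletes an edge of such a tree and inserts another one, so that a plane spanning tree results. Any two trees $T_I$ and $T_F$ on $n$ points in general position are connected by at most $2n-4$ flips~\cite{AF96}, and the least possible number of flips is their \emph{flip distance} $\dist(T_I,T_F)$. Computing it is \textsf{NP}-hard even in convex position~\cite{BDKUV26}. Aichholzer, Dorfer, and Vogtenhuber~\cite{ADV25} proved that the convex case is fixed-parameter tractable. To our knowledge, nothing comparable was known beyond that case.

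\begin{question}
\label{q:fpt}
Is the flip distance of plane spanning trees fixed-parameter tractable for point sets in general position?
\end{question}

Two features of flip sequences stand in the way. The first are \emph{parking edges}, which occur along the sequence but belong to neither $T_I$ nor $T_F$. The second are \emph{happy edges}, which belong to both trees and might nevertheless be removed for a while. It was conjectured that neither causes trouble: in convex position, parking edges should lie on the convex hull, and happy edges should never move~\cite{ABB24}. Aichholzer, Dorfer, Kramer, Rieck, and Vogtenhuber refuted the first conjecture~\cite{ADKRV26a} and subsequently the second~\cite{ADKRV26b}. In~\cite{ADKRV26a}, they call for \textsf{FPT} and approximation algorithms, and they suggest that their counterexamples could lead to stronger forms of intractability.

\begin{question}
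\label{q:why}
Does the freedom to choose parking edges, or the freedom to remove happy edges, make short flip sequences harder to find?
\end{question}

\subsection{Our contributions}

We answer both questions; \cref{tab:results} gives an overview. A \emph{$(k,t)$-sequence} is a flip sequence from $T_I$ to $T_F$ that has length at most $k$ and removes at most $t$ distinct happy edges. All of our theorems hold for unrestricted flips as well as for compatible flips, in which the deleted and the inserted edge do not cross.

\begin{table}[htb]
\caption{Complexity of finding a flip sequence of length at most $k$. The lower bound on the exponent assumes ETH.}
\label{tab:results}
\centering
\begin{tabular}{| l l | l l |}
\hline
Point set & Happy edges removed & Complexity & Reference\\
\hline
convex position & any number & \textsf{FPT} & \cite{ADV25}\\
general position & none & \textsf{FPT} & \cref{thm:algorithm}\\
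general position & at most $t$ & $f(k)\,n^{\Theta(t)}$ & \cref{thm:algorithm,thm:hardness}\\
four convex layers & any number & \Wone-complete & \cref{thm:hardness}\\
\hline
\end{tabular}
\end{table}

First, we show that parking edges are not an obstacle to fixed-parameter tractability, even though they may be placed anywhere and interact with one another.

\begin{restatable}{theorem}{thmAlgorithm}
\label{thm:algorithm}
Given two plane spanning trees on $n$ points in general position, we can find a $(k,t)$-sequence, or decide that none exists, in time $2^{O(k^2\log k)}\,n^{t+O(1)}$.
\end{restatable}

The factor $n^t$ comes from trying all sets of $t$ happy edges. Our second result shows that this cannot be avoided, and thereby answers \cref{q:fpt} in the negative unless $\mathsf{FPT}=\Wone$. In this respect, trees differ from triangulations.

\begin{restatable}{theorem}{thmHardness}
\label{thm:hardness}
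The following statements hold even for point sets with four convex layers.
\begin{enumerate}
\item Deciding whether $\dist(T_I,T_F)\le k$ is \Wone-complete with parameter $k$.
\item Under ETH, this cannot be decided in time $f(k)\,n^{o(k/\log k)}$ for any computable $f$.
\item Under ETH, the existence of a $(k,t)$-sequence cannot be decided in time $f(k)\,n^{o(t)}$ for any computable $f$.
\end{enumerate}
\end{restatable}

Since a tree has $O(n^3)$ possible flips, exhaustive search takes time $n^{O(k)}$. By the second statement, it is optimal up to a logarithmic factor in the exponent. Finally, settling for an approximate answer does not remove the difficulty.

\begin{restatable}{theorem}{thmApprox}
\label{thm:approx}
For every $\varepsilon>0$, it is \textsf{NP}-hard to distinguish between $\dist(T_I,T_F)\le k$ and $\dist(T_I,T_F)>(6/5-\varepsilon)k$, even on point sets with four convex layers. Under ETH, the two cases cannot be distinguished in time $f(k)\,n^{O(1)}$ for any computable $f$.
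\end{restatable}

\subparagraph*{Outline.}
After further related work in \cref{sec:related} and definitions in \cref{sec:preliminaries}, we give the algorithm and prove membership in \Wone\ in \cref{sec:positive}. All lower bounds follow from a single reduction, which is presented in \cref{sec:hardness}.

\subsection{Further related work}
\label{sec:related}

For convex position, the diameter of the flip graph has been studied in a series of papers~\cite{ABB24,BDPW24,BKUV25,BDKUV26}. The bound of about $1.96\,|T_I\setminus T_F|$ flips in~\cite{BDPW24} approximates the flip distance within the same factor. The \textsf{FPT} algorithms of~\cite{ADV25} rest on variants of the happy edge property in convex position. For compatible flips, that property holds in convex position~\cite{ADV25} and fails in general position~\cite{ADKRV26b}. It was long believed to separate easy from hard reconfiguration problems. This is false for polynomial-time solvability~\cite{BDKUV26}, but our results confirm a parameterized version of the belief for trees.

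The work closest to ours is the $16$-point counterexample of~\cite{ADKRV26b}. There, two leaves block each other and thus force a parking edge, and removing a happy edge allows two such pairs to share one parking edge. We adopt this mechanism, including the five flips that resolve two pairs together. What we add is a choice: each pair of gadgets has many possible shared edges, and these pass through happy edges in a pattern that encodes an arbitrary binary constraint.

Our algorithm combines two known tools: shortest homotopic paths~\cite{HS94,EKL06}, and the fact that constraints which are closed under taking medians can be solved efficiently~\cite{JCC98}. The key step is to relax visibility between two subtrees to a relation of this kind.

\section{Preliminaries}
\label{sec:preliminaries}

Let $P$ be a set of $n$ points in the plane, no three of them collinear. We identify a graph on $P$ with its set of straight-line edges. Two segments \emph{cross} if they share a point that is interior to both, and a graph is \emph{plane} if no two of its edges cross.

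\subparagraph*{Flip.}
For a plane spanning tree $T$, the \emph{flip} $e\to f$ deletes $e\in T$ and inserts $f\notin T$, provided that the result is a plane spanning tree. It is \emph{compatible} if $e$ and $f$ do not cross. A \emph{flip sequence} from $T_I$ to $T_F$ is a sequence $T_I=T_0,\dots,T_j=T_F$ in which each tree arises from its predecessor by a flip; its \emph{length} is $j$. The edges of $T_I\cap T_F$ are \emph{happy}. An edge of some $T_i$ that is not in $T_I\cup T_F$ is a \emph{parking edge}.

\subparagraph*{Constraint satisfaction.}
A \emph{CSP} $\Gamma$ consists of a simple bipartite graph $(U\cup V,E)$ without isolated vertices, a label set $[q]=\{1,\dots,q\}$, and a relation $R_{uv}\subseteq[q]^2$ for every $uv\in E$. It has $\nu=|U|+|V|$ \emph{variables} and $m=|E|$ \emph{constraints}. An assignment $\varphi$ of labels to variables \emph{satisfies} $uv$ if $(\varphi(u),\varphi(v))\in R_{uv}$. The largest fraction of constraints satisfied by one assignment is $\val(\Gamma)$. We use the following known results, in which $f$ is any computable function.

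\begin{fact}
\label{fact:csp}
\begin{enumerate}
\item Deciding whether $\val(\Gamma)=1$ is \Wone-hard with parameter $\nu$. Under ETH, it has no algorithm with running time $f(\nu)\,|\Gamma|^{o(\nu)}$~\cite{CHKX06,FG06}.
\item Under ETH, it has no algorithm with running time $f(m)\,|\Gamma|^{o(m/\log m)}$~\cite{Marx10,KMPS24}.
\item For every $\delta>0$, distinguishing $\val(\Gamma)=1$ from $\val(\Gamma)\le\delta$ is \textsf{NP}-hard~\cite{ALMSS98,Raz98}. Under ETH, it has no algorithm with running time $f(m)\,|\Gamma|^{O(1)}$~\cite{GLRSW24,Rao11}.
\end{enumerate}
\end{fact}

The first item is the hardness of \textsc{Clique}: take $U=V=[\kappa]$, require equality for the pairs $(i,i)$, and require adjacency for all other pairs. In the third item, \cite{GLRSW24} provides some constant gap. It is amplified to $\delta$ by passing to the constraint--variable game and applying parallel repetition, whose rate for projection games is independent of $q$~\cite{Rao11}.

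The \emph{$c$-fold blow-up} of $\Gamma$ replaces each variable by $c$ copies, and each constraint by $c^2$ copies, one for each pair of copies of its variables. This preserves $\val(\Gamma)$: an assignment can be copied, and conversely we can read off the label of a random copy of each variable. After the blow-up, every variable has degree at least $c$, and $\nu\le 2m/c$.

\section{Positive results}
\label{sec:positive}

Fix a set $F\subseteq T_I\cap T_F$ of edges that must not be removed, and let $D=(T_I\cup T_F)\setminus F$. We regard $F$ as a forest on all of $P$, so isolated points count as components. Assume that $1\le|T_I\setminus F|\le 2k$, and hence $|D|\le4k$.

A \emph{candidate} is an oriented segment that joins two different components of $F$, crosses no edge of $F$, and is not in $T_I\cup T_F$. If a flip sequence keeps $F$, then each of its parking edges, oriented arbitrarily, is a candidate. The number of candidates is not bounded in terms of $k$. We therefore guess only the topological type of each parking edge and compute its endpoints afterwards.

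\subsection{Routes and taut paths}

\subparagraph*{Corners and intervals.}
Draw a horizontal ray to the left from a leftmost point of $P$. No candidate crosses this ray. The edges of $T_I\cup T_F$ and the ray divide the directions at each point of $P$ into angular sectors, which we call \emph{corners}. A counterclockwise walk around a component of $F$ visits its corners in a cyclic order. The ends of the edges in $D$ and the ray break these cyclic sequences into at most $8k+1$ linear sequences, called \emph{intervals}. Each end of a candidate lies in a unique corner, and thus in a unique interval.

Let $\Omega$ be the plane cut open along $F$. This surface has one boundary circle for each component of $F$. We treat every corner as a piece of the boundary that has length zero and is parameterized by its directions. An \emph{arc} is a curve in $\Omega$ that meets the boundary exactly in its two ends. Candidates and edges of $D$ are arcs.

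\subparagraph*{Route.}
The \emph{route} of a candidate consists of the interval $I$ in which it starts, the interval $J$ in which it ends, and the ordered list of the edges of $T_I\setminus F$ that it crosses, each with the direction of crossing. No edge is crossed twice, so there are at most $(8k+1)^2(4k+1)^{2k}=2^{O(k\log k)}$ routes.

Cutting the plane along $T_I$ and the ray leaves a simply connected region. Every interval, and every side of an edge of $T_I\setminus F$, is a connected part of its boundary. Hence, two candidates with the same route are homotopic in $\Omega$ if their ends are allowed to slide within $I$ and $J$. For a route $\sigma$ and corners $a\in I$ and $b\in J$, we thus obtain a well-defined homotopy class of arcs from $a$ to $b$: take any candidate with route $\sigma$ and slide its ends to $a$ and $b$.

\subparagraph*{Taut path.}
The \emph{taut path} of an arc is the shortest path in its homotopy class. It is a polygonal path with vertices in $P$ that crosses no edge of $F$, and it can be computed in polynomial time~\cite{HS94}. A straight arc is its own taut path. We write $\gamma_\sigma(a,b)$ for the taut path of the class just described.

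In the universal cover of $\Omega$, any two points are joined by a unique shortest path~\cite{HS94}. The taut path of an arc is the projection of the shortest path between the ends of a lift. The following consequence is standard; compare~\cite{EKL06}.

\begin{lemma}
\label{lem:noncrossing}
If two arcs are disjoint, then no segment of the taut path of one crosses a segment of the taut path of the other.
\end{lemma}

\begin{proof}
Suppose that two segments cross, and lift both taut paths so that they pass through the same lift of the crossing point. By uniqueness, the two lifted shortest paths have no other point in common. So the ends of one lie on different sides of the other. The corresponding lifts of the two arcs have the same ends and must therefore intersect, a contradiction.
\end{proof}

For a route $\sigma$ from $I$ to $J$, order $I$ in the direction of the counterclockwise walk, and order $J$ in the opposite direction. Then disjoint parallel arcs along $\sigma$ appear in the same order at both ends. Let $S_\sigma\subseteq I\times J$ be the set of pairs of end corners of the candidates with route $\sigma$. A pair $(a,b)\in I\times J$ is \emph{admissible} for $\sigma$ if there are $(a^-,b^-),(a^+,b^+)\in S_\sigma$ with
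\[
a^-\le a\le a^+\qquad\text{and}\qquad b^-\le b\le b^+ .
\]
Every pair in $S_\sigma$ is admissible. The two points of an admissible pair need not see each other, but the next lemma shows that they are just as useful.

\begin{lemma}
\label{lem:sandwich}
Let $\sigma$ be a route from a component $X$ to a component $Y$ of $F$. If $(a,b)$ is admissible for $\sigma$, then some segment of $\gamma_\sigma(a,b)$ joins a point of $X$ to a point of $Y$.
\end{lemma}

\begin{proof}
Let $s^-$ and $s^+$ be candidates that witness admissibility. Lift them so that they start on the same lift of $I$. As they have the same route, they end on the same lift of $J$. Their ends come in the same weak order on both sides, so the lifts do not cross. Together with the parts of the two lifted intervals between their ends, they bound a closed, possibly degenerate region $Q$. It contains the corresponding lifts of $a$ and $b$.

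A path that leaves $Q$ through $s^-$ or $s^+$ has to return through the same segment, and it can then be shortened along that segment. Hence, the lift of $\gamma_\sigma(a,b)$ stays in $Q$. By general position, the only lifts of points of $P$ in $Q$ lie on the two lifted intervals. So all vertices of $\gamma_\sigma(a,b)$ belong to $X$ or to $Y$. The first is in $X$ and the last is in $Y$, which proves the claim.
\end{proof}

\subsection{The algorithm}

A \emph{pattern} consists of routes $\sigma_1,\dots,\sigma_j$ with $j\le k$ and, for every interval, a linear order of those of the $2j$ ends that lie in it. There are $2^{O(k^2\log k)}$ patterns. A \emph{placement} of a pattern assigns to each end a corner of its interval such that
\begin{enumerate}[\quad(1)]
\item the walk along each interval visits the assigned corners in the prescribed order, where repetitions are allowed, and
\item for every $i$, the pair of corners assigned to the ends of $\sigma_i$ is admissible for $\sigma_i$.
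\end{enumerate}

\begin{lemma}
\label{lem:twosat}
In polynomial time, we can find a placement of a given pattern or decide that none exists.
\end{lemma}

\begin{proof}
We construct a \textsc{2-Sat} formula. For every end $z$ and every corner $c$ of its interval, a Boolean variable expresses that $z$ is placed at or after $c$ along the walk. Implications between these variables make them consistent and enforce Condition~(1). Every strict or weak comparison of an end with a fixed corner is now a literal or a constant.

For Condition~(2), consider a route $\sigma$ with ends $a$ and $b$, and compute $S_\sigma$ by inspecting all $O(n^2)$ candidates. For every $(a_0,b_0)\in I\times J$ that is not coordinatewise at least some pair in $S_\sigma$, add the clause $(a>a_0)\lor(b>b_0)$. If $(a,b)$ is at least some pair in $S_\sigma$, all of these clauses hold. Otherwise, the clause for $(a_0,b_0)=(a,b)$ fails. Symmetrically, add $(a<a_0)\lor(b<b_0)$ for every $(a_0,b_0)$ that is not at most some pair in $S_\sigma$. Together, the clauses hold exactly if $(a,b)$ is admissible.
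\end{proof}

\thmAlgorithm*

\begin{proof}
We may assume that $t\le k$ and $1\le|T_I\setminus T_F|\le k$. We try all of the at most $n^t$ sets of at most $t$ happy edges, and let $F$ consist of the remaining happy edges. Then $|T_I\setminus F|\le2k$. For every pattern, we look for a placement by \cref{lem:twosat}. If we find one, \cref{lem:sandwich} yields for each $i$ a segment $p_i'$ of the taut path of $\sigma_i$ that joins the two components at the ends of $\sigma_i$. We then run a breadth-first search on the at most $2^{5k}$ plane spanning trees $T$ with
\[
F\subseteq T\subseteq F\cup D\cup\{p_1',\dots,p_j'\}.
\]
The running time is as claimed, and every sequence of length at most $k$ that we find is a $(k,t)$-sequence.

Conversely, suppose that a $(k,t)$-sequence $T_0,\dots,T_h$ exists, and let $F$ be the set of happy edges that it never removes. Let $p_1,\dots,p_j$ be its distinct parking edges, so $j\le k$. Their routes and the order of their ends form a pattern, and their actual corners form a placement of it. Thus, the algorithm finds some placement of this pattern, possibly a different one.

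Slide the ends of $p_1,\dots,p_j$ along their intervals to the corners of the new placement. By Condition~(1), no end has to pass another one. So the sliding extends to an isotopy of $\Omega$ that is supported in a thin collar along the intervals and leaves the edges of $D$ unchanged. Consequently, any two of the arcs in $D\cup\{p_1,\dots,p_j\}$ that were disjoint remain disjoint. The segment $p_i'$ lies on the taut path of the image of $p_i$. By \cref{lem:noncrossing}, replacing every $p_i$ by $p_i'$ therefore turns non-crossing pairs of edges into non-crossing pairs.

Carry out this replacement in each of $T_0,\dots,T_h$. The resulting graphs are plane. They are spanning trees because $p_i$ and $p_i'$ join the same two components of $F$. Consecutive trees are equal or differ by one flip, which is compatible if the original flip was. The first and the last tree are unchanged. Hence, the search finds a sequence of length at most $k$.
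\end{proof}

\subsection{Membership in \texorpdfstring{\Wone}{W[1]}}

\begin{proposition}
\label{prop:membership}
Deciding whether $\dist(T_I,T_F)\le k$ is in \Wone.
\end{proposition}

\begin{proof}
Model checking for existential first-order sentences, parameterized by the length of the sentence, is in \Wone~\cite{FG06}. Consider the structure whose elements are the segments spanned by $P$, with the following relations: membership in $T_I$; membership in $T_F$; crossing; ``$e$ lies on the path in $T_I$ between the endpoints of $s$''; and, for each $i\le k$, ``$s$ crosses exactly $i$ edges of $T_I$''.

We quantify over the deleted and inserted edges of $h\le k$ flips. Equalities between these edges and membership in $T_I$ determine whether each deleted edge is present and each inserted edge is absent. They also determine the sets $X_i=T_I\setminus T_i$ and $Y_i=T_i\setminus T_I$. The graph $T_i$ is a spanning tree exactly if the path relation on $X_i\times Y_i$ is an invertible matrix over $\mathrm{GF}(2)$. It is plane exactly if no two edges of $Y_i$ cross and each edge of $Y_i$ crosses as many edges of $X_i$ as of $T_I$. Finally, $T_h=T_F$ exactly if $Y_h\subseteq T_F$, $X_h\cap T_F=\emptyset$, and $|Y_h|=|T_F\setminus T_I|$.

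So the validity of the sequence, and the compatibility of its flips, depend only on the truth values of the atomic formulas. The disjunction of all valid combinations has length bounded by a computable function of $k$.
\end{proof}

\section{Hardness results}
\label{sec:hardness}

Let $\Gamma$ be a CSP in which each variable $x$ has a positive integer \emph{weight} $w(x)$, given in unary. A \emph{list assignment} $L$ gives each variable a possibly empty set of labels. It \emph{covers} a constraint $uv$ if $L(u)\times L(v)$ contains a pair of $R_{uv}$. We define
\[
\cost(L)=\sum_{x\in U\cup V}w(x)\,|L(x)|+\bigl|\{uv\in E: L\text{ does not cover }uv\}\bigr| .
\]
All of our lower bounds follow from the next proposition.

\begin{proposition}
\label{prop:reduction}
In polynomial time, we can construct plane spanning trees $T_I$ and $T_F$ on a point set in general position with four convex layers such that the following holds.
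\begin{enumerate}
\item Every flip sequence from $T_I$ to $T_F$ has length at least $5m+3\nu+\min_L\cost(L)$.
\item If $\val(\Gamma)=1$, there is a sequence of $5m+\sum_x(2w(x)+2)$ compatible flips from $T_I$ to $T_F$ that removes exactly $\sum_x w(x)$ happy edges.
\end{enumerate}
\end{proposition}

The idea is as follows. Each constraint receives two gadgets, and each gadget needs a parking edge. The two gadgets are separated by two walls of happy edges, one for each variable of the constraint. A wall is expensive to cross except at a small window for each label. The gadgets can share their parking edge only through the windows of a satisfying pair of labels.

\subsection{The construction}

We first describe a \emph{flat} drawing, in which all points lie on eight horizontal lines, and then perturb it. Number the variables of $U$ and those of $V$ separately, each starting from $1$, and set
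\[
N=\max\{|U|,|V|,q\},\qquad K=10N,\qquad \lambda=\frac1{8K^2(K+2)},\qquad g=2m+\nu,\qquad \Lambda=3g .
\]
The \emph{lower half} represents $U$. It uses the \emph{wall row} $y=0$, the \emph{fence row} $y=-1+1/K$, the \emph{gadget row} $y=-1$, and the \emph{floor} $y=-2$; see \cref{fig:construction}. The \emph{upper half} represents $V$ and uses the images of these rows under $y\mapsto K-y$. We describe the lower half. The upper half is built in the same way, with the roles of $U$ and $V$ exchanged.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.05,font=\small]
\draw (0,0)--(11,0);
\draw (0.5,0)--(0.5,3);
\draw (0.5,3)--(10.6,3);
\foreach \s/\t in {0.5/4.8,5.2/5.8,6.2/6.8,7.2/10.6}{\draw[line width=2.6pt] (\s,3)--(\t,3);}
\foreach \x in {4.7,9.7}{\draw[line width=2.6pt] (\x,0)--(\x,1.45);}
\foreach \s/\b/\t in {2/2.6/4.2,7.4/8/9.2}{
  \draw (\s,1.2)--(\t,1.2);
  \draw[red,thick] (\s,1.2)--(\t,0)--(\b,1.03);
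  \draw[blue,thick,dashed] (\t,1.2)--(\s,0)--(\b,1.03);
  \foreach \p in {(\s,1.2),(\t,1.2),(\s,0),(\t,0),(\b,1.03)}{\fill \p circle (1.6pt);}
}
\fill (3.2,1.2) circle (1.6pt); \fill (3.6,1.2) circle (1.6pt);
\draw[green!50!black,very thick,dotted] (3.2,1.2)--(5.6,3.6);
\draw[green!50!black,very thick,dotted] (9.2,1.2)--(5.2,3);
\node[left] at (2,1.2) {$a$}; \node[above] at (2.6,1.17) {$b$}; \node[above] at (4.2,1.2) {$a'$};
\node[below] at (2,0) {$\ell$}; \node[below] at (4.2,0) {$r$};
\node[right] at (0.5,2) {post}; \node[right] at (9.7,0.8) {fence};
\node[below] at (8.3,0) {anchor gadget};
\node[above] at (2.5,3.03) {barrier}; \node[above] at (6.6,3.03) {windows};
\node[left] at (4.1,2.2) {bridge}; \node[right] at (7.2,2.25) {anchor edge};
\end{tikzpicture}
\caption{The part of the construction that belongs to one variable, not to scale. Happy edges are black, and bold segments stand for $\Lambda$ edges each. Edges of $T_I\setminus T_F$ are red, edges of $T_F\setminus T_I$ are blue and dashed, and parking edges are green and dotted.}
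\label{fig:construction}
\end{figure}

\subparagraph*{Pinholes and sight lines.}
For $u\in U$ and $\alpha\in[q]$, the \emph{pinhole} $(u,\alpha)$ is the location on the lower wall row with $x=Ku+\alpha/K$. It is not a point of $P$. The \emph{sight line} through a lower pinhole $(u,\alpha)$ and an upper pinhole $(v,\beta)$ meets the lower gadget row at
\begin{equation}
\label{eq:terminal}
x=\bigl((K+1)u-v\bigr)+\frac{(K+1)\alpha-\beta}{K^2}.
\end{equation}
The first summand is an integer, and the second lies strictly between $0$ and $1/8$. As $u,v,\alpha,\beta$ lie in $[N]$, the value of~\eqref{eq:terminal} determines all four of them. Every sight line satisfies $|dx/dy|<N$.

\subparagraph*{Gadgets.}
For each constraint $uv$, we place a lower gadget with \emph{center} $c=(K+1)u-v$. For each $u\in U$, we place an \emph{anchor gadget} with center $c=Ku+N$. The centers are distinct integers, and those that belong to $u$ lie in $[Ku-N+1,Ku+N]$. The two halves contain $g$ gadgets in total.

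The \emph{gadget points} of a gadget with center $c$ are
\[
a=(c-\tfrac14,-1),\qquad b=(c-\tfrac18,-1),\qquad a'=(c+\tfrac14,-1),
\]
and its \emph{terminals}. The gadget of $uv$ has one terminal for each $(\alpha,\beta)\in R_{uv}$, placed on the gadget row at~\eqref{eq:terminal}. An anchor gadget has no terminals. A path of happy edges, the \emph{spine}, visits $a$, the terminals, and $a'$ from left to right, and omits $b$. With the floor points $\ell=(c-\frac14,-2)$ and $r=(c+\frac14,-2)$, we add
\[
e=ar\ \text{ and }\ f=br\ \text{ to }T_I,\qquad\qquad e'=a'\ell\ \text{ and }\ f'=b\ell\ \text{ to }T_F .
\]
The crossing pairs among these four edges are $\{e,f'\}$, $\{f,e'\}$, and $\{e,e'\}$. All edges described from now on are happy.

The \emph{fence} of the gadget consists of $\Lambda$ edges. They join the floor point $(c+\frac12,-2)$ to $\Lambda$ new points on the fence row with $c+\frac12<x<c+\frac58$.

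\subparagraph*{Walls.}
The \emph{wall} of $u$ occupies the part of the wall row between $x=Ku-K/2+2\lambda/3$ and $x=Ku+K/2+\lambda/3$. For the last variable of the half, we extend it to $x=KN+K/2+\lambda/3$. A vertical edge, the \emph{post}, joins the left end of each wall to a point on the floor.

The \emph{window} $(u,\alpha)$ is the part of the wall within distance $\lambda/3$ of the pinhole $(u,\alpha)$. The $q+1$ remaining parts of the wall are \emph{barriers}. Each window and each barrier, with left end $s$ and right end $z$, is realized by a \emph{bundle}: points $z_1,\dots,z_\mu=z$ on the wall row, ordered from left to right and with $z_1$ closer than $\lambda/6$ to $z$, together with the edges $sz_1,\dots,sz_\mu$. We take $\mu=w(u)$ for a window and $\mu=\Lambda$ for a barrier. Consecutive bundles of a wall share an end.

All pinholes and all integers are multiples of $\lambda$. So no multiple of $\lambda$ lies in the gap between two walls, or between the points $z_1$ and $z_\mu$ of a bundle, these ends included. The only multiple of $\lambda$ in a window is its pinhole.

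\subparagraph*{Frame.}
Number the wall row, fence row, gadget row, and floor by $j=1,2,3,4$. Row $j$ receives two extreme points, at $x=-j$ and $x=K(N+1)+j$. The four left extreme points of a half are joined by a path in the order of the rows, and so are the four right ones. A further path visits all floor points of the half from left to right. Finally, one edge joins the left extreme points of the two wall rows.

The frame, fences, posts, and walls form a single tree, the \emph{hub}. The other components of the happy forest are the spines and the points $b$. Each of them is attached to the hub by exactly one edge of $T_I$ and by exactly one edge of $T_F$. Hence, $T_I$ and $T_F$ are spanning trees, and $|T_F\setminus T_I|=2g$.

\subparagraph*{Perturbation.}
Move each lower point $(x,y)$ to $(x,y+\tau x^2)$ and each upper point to $(x,y-\tau x^2)$. Choose $\tau>0$ so small that every non-collinear triple keeps its orientation. The flat coordinates can be chosen with a common denominator of polynomial size, so an inverse polynomial $\tau$ suffices. A second, much smaller perturbation removes all remaining collinearities and again preserves all other orientations.

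The two rows with number $j$ are now in convex position, and their convex hull contains the rows with smaller numbers in its interior. So there are exactly four convex layers.

Segments that are disjoint in the flat drawing remain disjoint, and transversal crossings persist. Edges within one row become chords of a convex chain. They do not cross if their $x$-ranges are nested or have disjoint interiors, which is the case for the spines, the floors, and the bundles. Only one other degeneracy occurs among the edges that we use: the point $b$ lies on the first edge of its spine. The perturbation moves $b$ to the side of this edge that faces the floor, so neither $f$ nor $f'$ crosses the spine. Thus, $T_I$ and $T_F$ are plane, and we may verify all further crossings in the flat drawing.

\medskip
For $uv\in E$ and $(\alpha,\beta)\in R_{uv}$, the corresponding terminals of the lower and the upper gadget of $uv$ lie on the sight line through $(u,\alpha)$ and $(v,\beta)$. We call the segment between them a \emph{bridge}.

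\begin{lemma}
\label{lem:bridges}
A segment that joins gadget points of two different gadgets is a bridge or crosses at least $\Lambda$ happy edges. The edges of $T_I\cup T_F$ crossed by a bridge are exactly those of its two windows.
\end{lemma}

\begin{proof}
If both gadgets are in the same half, the segment runs along the gadget row and crosses all $\Lambda$ edges of the fence of the left gadget.

Otherwise, let $(x_1,-1)$ and $(x_2,K+1)$ be its endpoints. Both $x_1$ and $x_2$ are multiples of $1/(8K^2)$. The segment meets the lower wall row at $x_1+(x_2-x_1)/(K+2)$, which is a multiple of $\lambda$ between $x_1$ and $x_2$. It therefore crosses all edges of one lower bundle, and likewise all edges of one upper bundle. If one of these bundles is a barrier, we are done. If both are windows, the segment passes through two pinholes and lies on a sight line. The $x$-coordinates of its endpoints then have fractional parts in $(0,1/8)$, so both endpoints are terminals. Since~\eqref{eq:terminal} determines $u,v,\alpha,\beta$, they are the terminals of this very sight line, and the segment is a bridge.

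Now consider a bridge that starts in a gadget with center $c$. Between the gadget row and the fence row, it moves horizontally by less than $N/K=1/10$. There, it stays in the range $c-1/10<x<c+1/4$ and thus avoids all fences. Up to the wall row, it stays within distance $N$ of $Ku$ and thus avoids all posts. The upper half is symmetric, and the only edge between the two wall rows lies at $x=-1$.
\end{proof}

\subsection{Bounding the flip distance}

We begin with the lower bound. The first lemma adapts the corresponding argument of~\cite{ADKRV26b}.

\begin{lemma}
\label{lem:parking}
For every gadget, every flip sequence from $T_I$ to $T_F$ has a parking edge that is incident to one of its gadget points.
\end{lemma}

\begin{proof}
Consider the first tree of the sequence that contains $e'$ or $f'$. It contains exactly one of them. If it contains $e'$, then it contains neither $f$ nor $f'$, so any of its edges at $b$ is a parking edge. If it contains $f'$, then it contains neither $e$ nor $e'$. These are the only edges of $T_I\cup T_F$ with exactly one endpoint on the spine. So the spine is connected to the rest of the tree by a parking edge.
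\end{proof}

\begin{proof}[Proof of \cref{prop:reduction}, first part]
Note that $5m+3\nu=3g-m$, and that the assignment of empty lists has cost $m$. So the claim holds for every sequence of length at least $3g=\Lambda$. Consider a shorter sequence. None of its trees has an edge that crosses $\Lambda$ happy edges, since all of those would have to be removed.

Let $L(x)$ be the set of labels $\alpha$ such that every edge of the window $(x,\alpha)$ is removed at some time. For each gadget, choose a parking edge according to \cref{lem:parking}. An edge is chosen for at most two gadgets. If it is chosen for two, then by \cref{lem:bridges} it is a bridge of a constraint $uv$, these are the two gadgets of $uv$, and both windows of the bridge have been removed. Hence, $L$ covers $uv$. If $L$ covers $m'$ constraints, there are thus at least $g-m'$ distinct parking edges.

Each flip inserts one edge. The sequence has to insert the $2g$ edges of $T_F\setminus T_I$, the parking edges, and the removed window edges, because those belong to $T_F$. These sets are disjoint, so the length is at least
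\[
2g+(g-m')+\sum_x w(x)\,|L(x)|=3g-m+\cost(L).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \cref{prop:reduction}, second part]
Let $\varphi$ satisfy all constraints. We proceed in three phases.

\proofsubparagraph*{Opening the windows.}
For each variable $x$, let $s,z_1,\dots,z_\mu$ be the points of the window $(x,\varphi(x))$, where $\mu=w(x)$. Perform the flips $sz_i\to z_iz_{i+1}$ for $i=1,\dots,\mu-1$. Each inserted edge is nested within the remaining edges of the bundle and lies to the right of the pinhole. Then flip $sz_\mu$ to the \emph{anchor edge} $a'z_\mu$, where $a'$ belongs to the anchor gadget of $x$. This reconnects the part of the wall to the right of the window.

The anchor edge crosses nothing. Up to the fence row, it moves to the left by less than $(N+\frac14)/K\le\frac18$, so it avoids all fences. It also lies strictly between the post of $x$ and the next post, if there is one. Furthermore, it crosses no bridge through the pinhole $(x,\varphi(x))$, as it lies to the right of such a bridge on both the gadget row and the wall row. In this half, the bridges through pinholes of other variables are separated from it by posts.

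\proofsubparagraph*{Resolving the constraints.}
We treat the constraints $uv$ one at a time. Let $p$ be the bridge for $(\varphi(u),\varphi(v))\in R_{uv}$. By \cref{lem:bridges} and the previous paragraph, $p$ crosses no edge of the current tree. Using the index $1$ for the lower gadget of $uv$ and the index $2$ for the upper one, perform
\[
e_1\to p,\qquad f_1\to f_1',\qquad e_2\to e_1',\qquad f_2\to f_2',\qquad p\to e_2' .
\]
The first flip attaches the lower spine to the upper one. The third flip detaches both spines from the hub and reattaches them by $e_1'$. The last flip attaches the upper spine to the hub. The other two flips each move the only edge of a leaf. Moreover, $f_i'$ is inserted after $e_i$ has been removed, and $e_i'$ is inserted after both $e_i$ and $f_i$ have been removed. So all intermediate graphs are plane spanning trees.

\proofsubparagraph*{Closing the windows.}
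For each variable $x$, perform
\[
e\to sz_\mu,\qquad f\to f',\qquad a'z_\mu\to e',
\]
where $e,f,e',f'$ belong to its anchor gadget. The first flip detaches the spine together with the right part of the wall, and reattaches both through the window. The other two flips complete the anchor gadget. Finally, undo the flips $sz_i\to z_iz_{i+1}$ in reverse order.

\medskip
We have reached $T_F$ with five flips per constraint and $2(w(x)-1)+4=2w(x)+2$ flips per variable. In each flip, the two edges are disjoint or share an endpoint, so all flips are compatible. The only happy edges removed are those of the opened windows.
\end{proof}

\subsection{Exact and approximate computation}

In \cref{prop:reduction}, the lower bound holds for unrestricted flips and the upper bound uses only compatible flips. Thus, the following proofs apply to both flip types.

\thmHardness*

\begin{proof}
Membership in \Wone\ is \cref{prop:membership}. For the lower bounds, we are given a CSP and pass to its $3$-fold blow-up, so that every variable has degree at least $3$. Apply \cref{prop:reduction} with all weights equal to $1$, and set $k=5m+4\nu$ and $t=\nu$. If $\val(\Gamma)=1$, then there is a $(k,t)$-sequence.

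Conversely, suppose that $\dist(T_I,T_F)\le k$. Then some list assignment $L$ has $\cost(L)\le\nu$. Charge $|L(x)|$ to each variable $x$, and charge $1/2$ to both variables of each uncovered constraint. The charges sum to $\cost(L)$. A variable with a nonempty list is charged at least $1$, and a variable with an empty list is charged at least $3/2$. Hence, every variable is charged exactly $1$. So every list consists of a single label and every constraint is covered, which means that $\val(\Gamma)=1$.

We have shown that $\val(\Gamma)=1$, $\dist(T_I,T_F)\le k$, and the existence of a $(k,t)$-sequence are all equivalent. The reduction takes polynomial time, and $k\le13m\le13\nu^2$. The first and third statement now follow from the first item of \cref{fact:csp}, and the second statement follows from its second item.
\end{proof}

\thmApprox*

\begin{proof}
Choose a rational $\eta\in(0,1/2)$ with $(6-2\eta)/(5+8\eta)>6/5-\varepsilon$, and apply the third item of \cref{fact:csp} with $\delta=\eta^5$. After a $\lceil2/\eta\rceil$-fold blow-up, we have $\nu\le\eta m$. Apply \cref{prop:reduction} with $w(x)=\lceil\eta\deg(x)\rceil$, and let $k=\lfloor(5+8\eta)m\rfloor$.

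Since $\sum_xw(x)\le2\eta m+\nu$, the case $\val(\Gamma)=1$ gives
\[
\dist(T_I,T_F)\le5m+4\eta m+4\nu\le(5+8\eta)m ,
\]
and hence $\dist(T_I,T_F)\le k$.

Now let $\val(\Gamma)\le\eta^5$, and suppose that some list assignment has $\cost(L)<(1-2\eta)m$. Then $L$ covers more than $2\eta m$ constraints, and
\[
\sum_{uv\in E}\bigl(|L(u)|+|L(v)|\bigr)=\sum_x\deg(x)\,|L(x)|\le\frac{\cost(L)}{\eta}<\frac m\eta .
\]
So fewer than $\eta m$ constraints have $|L(u)|+|L(v)|>\eta^{-2}$. Consequently, more than $\eta m$ constraints are covered by two lists of size at most $\eta^{-2}$. Choosing a uniformly random label from each nonempty list satisfies each of them with probability at least $\eta^4$. This gives $\val(\Gamma)>\eta^5$, a contradiction. By \cref{prop:reduction}, we conclude that
\[
\dist(T_I,T_F)\ge(6-2\eta)m>(6/5-\varepsilon)k .
\]
The reduction takes polynomial time and $k=O(m)$, so both claims follow.
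\end{proof}

\section{Conclusions and future work}
\label{sec:conclusions}

For plane spanning trees in general position, parking edges can be chosen in fixed-parameter time. In contrast, deciding which happy edges to remove is \Wone-hard, and under ETH it essentially requires exhaustive search. Several questions remain open.

\begin{itemize}
\item The problem is fixed-parameter tractable for one convex layer and \Wone-complete for four. Where does the transition occur?
\item We do not claim that the factor $6/5$ is optimal. What is the best approximation ratio in polynomial time, and in fixed-parameter time? Our reduction says nothing about approximation in convex position.
\item Can the factor $2^{O(k^2\log k)}$ in \cref{thm:algorithm} be reduced to $2^{O(k)}$?
\item Neither of our arguments applies to rotations or edge slides. The algorithm moves the endpoints of parking edges, and the reduction exchanges edges that are far apart. What is the parameterized complexity of these two variants in general position?
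\end{itemize}

\end{document}
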